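# Hamilton cycles in all quotientopes, and cyclic Gray codes for pattern-avoiding permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zigzag framework of Hartung, Hoang, Mütze and Williams produces Hamilton paths in flip graphs. Its two main applications are lattice quotients of the weak order and pattern-avoiding permutations. We obtain Hamilton cycles in both. First, every quotientope with at least three vertices has a Hamilton cycle. The same holds for the lattice quotients of acyclic reorientation lattices of skeletal digraphs, which solves a problem of Pilaud, and for chordal nestohedra. Second, the permutations avoiding any given classical pattern of length at least four have a cyclic Gray code by jumps. This includes the non-tame patterns, which the framework excludes. For tame patterns all jumps can be taken minimal.

## 1. Introduction

### 1.1 Known results

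Let $p(\pi)$ be the permutation obtained from $\pi$ by deleting its largest entry. A set $L_n\subseteq S_n$ is a *zigzag language* if $n=0$ and $L_0=\{\varepsilon\}$, or if $L_{n-1}=p(L_n)$ is a zigzag language and inserting $n$ at either end of any member of $L_{n-1}$ gives a member of $L_n$.

A *jump* moves one entry across one or more neighbouring smaller entries. It is *minimal* if no shorter jump of that entry in that direction gives a member of $L_n$. We write $S_n(\tau)$ for the permutations of length $n$ avoiding the classical pattern $\tau$. A pattern of length at least three is *tame* if its largest entry is neither first nor last.

The main theorem of Hartung, Hoang, Mütze and Williams [1, Theorem 1] says that their greedy Algorithm J lists every zigzag language by minimal jumps. It has two limitations.

- The listing closes into a cycle only if all of $|L_2|,\dots,|L_{n-1}|$ are even [1, Lemma 4]. For a tame pattern $\tau$ of length $k$ this fails for every $n>k$, since $|S_k(\tau)|=k!-1$.
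- It does not apply to non-tame patterns such as $1324$ or $4321$.

The framework has since given Hamilton **paths** in:

- all lattice quotients of the weak order (Hoang and Mütze [2]), whose cover graphs are the graphs of the quotientopes of Pilaud and Santos [7];
- quotients of acyclic reorientation lattices of peo-consistent digraphs, and hypergraphic polytopes with a hyperfect elimination order (Cardinal et al. [3]);
- quotients of lattices of regions of supersolvable arrangements with a canonical base region (Brenner et al. [4]).

Hamilton **cycles** were known for particular families. These include associahedra [9, 10], graph associahedra [11], rectangulations [12], and supersolvable arrangements when no quotient is taken [4, 15]. Most recently, Backman, Hoang and Poliakova [5] introduced phase-switching edges and used them to treat 2-associahedra.

Pilaud [6] records the cycle problem for quotientopes as open. His Problem 51 asks more generally for Hamilton cycles in all lattice quotients of acyclic reorientation lattices of skeletal digraphs.

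For some non-tame patterns, Gray codes with a different closeness condition (boundedly many changed positions) are given in [13, 14].

### 1.2 New results

In Section 3 we define *zigzag fans*. They are the coarsenings of the braid fan whose cells, when the last coordinate is forgotten, again form such a fan.

**Theorem 1.** *The adjacency graph of every zigzag fan with at least three cells has a Hamilton cycle. In particular, each of the following graphs has a Hamilton cycle whenever it has at least three vertices:*

1. *the graph of any quotientope, that is, the cover graph of any lattice quotient of the weak order on $S_n$;*
2. *the cover graph of any lattice quotient of the acyclic reorientation lattice of a peo-consistent digraph, in particular of a skeletal digraph;*
3. *the graph of the hypergraphic polytope of any hypergraph in hyperfect elimination order, in particular of any chordal nestohedron.*

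This strengthens the Hamilton path theorems of [2] and [3] to cycles, and answers Pilaud's Problem 51 affirmatively.

**Theorem 2.** *Let $\tau$ be a classical pattern of length at least three.*

*(a) If $\tau$ is tame, then $S_n(\tau)$ has a cyclic Gray code by minimal jumps for every $n\ge3$.*

*(b) The sets $S_n(\tau)$ have cyclic Gray codes by jumps for all $n\ge3$ if and only if $\tau\notin\{123,213,312,321\}$.*

Part (b) uses a counterpart of the zigzag theorem that needs only one end of the permutation. Call $L_n\subseteq S_n$ *one-sided* if $n=0$ and $L_0=\{\varepsilon\}$, or if $L_{n-1}=p(L_n)$ is one-sided and every insertion of $n$ into a member of $L_{n-1}$ with at most two entries to its right gives a member of $L_n$.

**Theorem 3.** *Every one-sided language $L_n$ with $n\ge3$ has a cyclic Gray code by jumps.*

Section 7 shows that arbitrary zigzag languages need not have cyclic Gray codes, so some additional hypothesis is necessary. It also shows that the jumps in Theorems 2(b) and 3 cannot always be minimal. Our constructions are recursive, and we make no claims about running time. We do not settle the cycle problem for quotients of general supersolvable arrangements.

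## 2. Rails and ladders

The words rail and ladder are borrowed from [2]. Say that a graph $G$ *lies over* a graph $H$ if the following hold.

- The vertices of $G$ are partitioned into paths called *rails*, one for each vertex of $H$.
- Each rail has two distinct ends, its *bottom* and its *top*.
- For every edge $XY$ of $H$, the bottoms of the rails of $X$ and $Y$ are adjacent, and so are their tops.

**Lemma 4.** *Let $G$ lie over $H$, and let $\Gamma=X^1X^2\cdots X^m$ be a Hamilton cycle of $H$.*

*(a) If $m$ is even, then $G$ has a Hamilton cycle containing every rail. It can be chosen to contain the edge between the bottoms of $X^m$ and $X^1$.*

*(b) Let $m$ be odd. Suppose that the rails of $X^1,X^2$ are spanned by a path from the bottom of $X^1$ to the top of $X^2$, or that the rails of $X^1,X^2,X^3$ are spanned by a path from the bottom of $X^1$ to the bottom of $X^3$. Then $G$ has a Hamilton cycle containing all the other rails.*

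*Proof.* For (a), start at the bottom of $X^1$ and traverse the rails alternately upwards and downwards. For (b), follow the given path and then traverse the remaining rails in alternating directions. In each case we finish at the bottom of $X^m$. ∎

A *ladder* consists of two rails and disjoint edges $\rho_0,\dots,\rho_f$ between them, called *rungs*. The rungs occur in this order along both rails, $\rho_0$ joins the bottoms, and $\rho_f$ joins the tops. For $1\le i\le f$, *face $i$* is the cycle formed by $\rho_{i-1}$, $\rho_i$ and the two rail segments between them. A ladder is *simple* if all its faces are squares, except for at most one pentagon.

**Lemma 5.** *The rails of a simple ladder with $f$ faces can be named $X,Y$ so that the ladder has a spanning path starting at the bottom of $X$ and ending*

- *at the top of $Y$ if $f$ is even;*
- *at the top of $X$ if $f$ is odd.*

*Proof.* There is at most one pentagon. We can therefore name the rails so that every odd-numbered face has exactly one edge on $X$, and every even-numbered face has exactly one edge on $Y$. Start at the bottom of $X$ and cross all $f+1$ rungs in order, moving up along $Y$ in odd-numbered faces and along $X$ in even-numbered faces. The unused rail segments have no inner vertices, so this path is spanning. ∎

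Lemma 4(a) is the usual zigzag argument. The even case of Lemma 5, together with the two-rail case of Lemma 4(b), is the phase switch of [5, Lemmas 11 and 12], which is implicit in [10].

A phase switch need not exist. For example, the prism over an odd cycle has none. The main point of the next section is that, in a zigzag fan, its absence forces enough squares for a different construction.

## 3. Zigzag fans

A *braid coarsening* in $\mathbb R^n$ is a finite set $\mathcal F$ of closed convex cones, called *cells*, such that:

- the cells cover $\mathbb R^n$;
- each cell is a union of chambers $\{x_{\pi(1)}\le\dots\le x_{\pi(n)}\}$;
- any two distinct cells intersect in a common proper face.

Every facet of a cell spans a hyperplane $x_a=x_b$. In the *adjacency graph* $G(\mathcal F)$, two cells are adjacent if they share a facet. This graph is connected.

Let $q:\mathbb R^n\to\mathbb R^{n-1}$ forget the last coordinate. A braid coarsening $\mathcal F$ is a **zigzag fan** if $n=1$, or if
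$$\mathcal F'=\{q(C):C\in\mathcal F\}$$
is a zigzag fan in $\mathbb R^{n-1}$.

Fix a zigzag fan $\mathcal F$ with $n\ge2$, and write points of $\mathbb R^n$ as $(x,t)$ with $x\in\mathbb R^{n-1}$.

**Lemma 6.** *For each $X\in\mathcal F'$ there are distinct indices $c_1,\dots,c_r\in[n-1]$, with $r\ge0$, such that $x_{c_1}\le\dots\le x_{c_r}$ on $X$ and the cells projecting onto $X$ are*
$$X_i=\{(x,t):x\in X,\ x_{c_i}\le t\le x_{c_{i+1}}\},\qquad 0\le i\le r.$$
*Here $x_{c_0}=-\infty$ and $x_{c_{r+1}}=+\infty$.*

*Proof.* A cell containing a point over the interior of $X$ must project onto $X$. Since cells are closed, the cells projecting onto $X$ cover $X\times\mathbb R$.

Any two of these cells are separated by a hyperplane. This hyperplane is not vertical, because both project onto $X$. Hence the cells occur in the same order on all vertical lines over $X$.

For two consecutive cells, the upper boundary of the lower one equals the lower boundary of the upper one. It is thus the graph of a function that is both concave and convex. So it is a common facet, and its equation is $t=x_c$ for some $c$. The indices obtained are distinct because cells are full-dimensional. ∎

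We call $c_1,\dots,c_r$ the *labels* of $X$. The path $X_0X_1\cdots X_r$ in $G(\mathcal F)$ is the rail of $X$.

**Lemma 7.** *Let $X,Y\in\mathcal F'$ share a facet $W$ in the hyperplane $x_a=x_b$. If one of them has a label, then both do. In that case their rails form a ladder in $G(\mathcal F)$ with the following properties.*

*(i) If $a,b$ are both labels of $X$, then the two rail edges with these labels lie in the same face. Every other edge of the rail of $X$ is the only edge of that rail in its face. The same holds for $Y$.*

*(ii) At most one face is not a square.*

*(iii) If the ladder is not simple, then the label sequence of $Y$ arises from that of $X$ by transposing $a$ and $b$.*

*Proof.* Choose $w$ in the relative interior of $W$ such that $w_a=w_b$ is the only equality among its coordinates. We claim that
$$\{w_c:c\text{ is a label of }X\}=\{w_d:d\text{ is a label of }Y\}.\tag{1}$$

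Suppose that $t=w_{c_i}$ belongs to the left side only. Then $(w,t)$ lies in the relative interior of the facet $Y_j\cap(W\times\mathbb R)$ of some cell $Y_j$. The set $X_i\cap Y_j$ is a face of $Y_j$ containing $(w,t)$, so it contains this entire facet. Hence $(w,t-\delta)\in X_i$ for small $\delta>0$, contradicting the description of $X_i$. By symmetry, (1) follows.

This proves the first assertion. Now let $t_1<\dots<t_f$ be the elements of (1), with $f\ge1$. They cut $\mathbb R$ into $f+1$ open intervals. For $s$ in one of these intervals, the cells $X_i$ and $Y_j$ containing $(w,s)$ share a neighbourhood of that point in $W\times\mathbb R$, so they are adjacent. These $f+1$ edges are the rungs.

Face $i$ contains exactly the rail edges whose label $c$ satisfies $w_c=t_i$. This gives (i) and (ii).

If the ladder is not simple, then $a,b$ are labels of both cells. They occur in opposite orders, since $X$ and $Y$ lie on opposite sides of $x_a=x_b$. All other labels are determined by (1). This gives (iii). ∎

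**Proof of the first assertion of Theorem 1.** We use induction on $n$. For $n=1$ there is only one cell.

By Lemma 7 and connectivity, either no cell of $\mathcal F'$ has a label or all do. In the first case $G(\mathcal F)\cong G(\mathcal F')$ and we are done. Assume the second case, so that $G(\mathcal F)$ lies over $G(\mathcal F')$.

Put $m=|\mathcal F'|$. If $m=1$, then the only cell is $\mathbb R^{n-1}$. It has at most one label, so $|\mathcal F|\le2$. If $m=2$, then the two rails and the bottom and top rungs form a Hamilton cycle.

Let $m\ge3$, and take a Hamilton cycle $\Gamma$ of $G(\mathcal F')$. By Lemma 4(a) we may assume that $m$ is odd. We consider only the $m$ ladders belonging to the edges of $\Gamma$. If one of them is simple and has an even number of faces, then Lemmas 5 and 4(b) finish the proof. So assume that

$$\text{every simple ladder along }\Gamma\text{ has an odd number of faces.}\tag{2}$$

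*Claim 1: some ladder along $\Gamma$ is simple.*

Otherwise, by Lemma 7(iii), the label sequence changes by one transposition at each step of $\Gamma$. It cannot return to itself after an odd number of transpositions.

*Claim 2: every ladder along $\Gamma$ has a square face.*

Suppose that the ladder of $XY$ has none, and let $x_a=x_b$ be the hyperplane between $X$ and $Y$. By Lemma 7(ii) the ladder has only one face. By Lemma 7(i) one of the two cells, say $X$, has exactly the two labels $a,b$.

Let $Z$ be the other neighbour of $X$ on $\Gamma$. The convex cone $X$ has only one facet in $x_a=x_b$, and it shares that facet with $Y$ alone. So $X$ and $Z$ meet in a different hyperplane. By Lemma 7(i), the ladder of $XZ$ has exactly two faces, each with one edge on the rail of $X$. It is therefore simple, contradicting (2).

*Construction of the cycle.* By Claim 1, (2) and Lemma 5, we can write $\Gamma=X^1\cdots X^m$ so that the rails of $X^{m-1}$ and $X^m$ are spanned by a path $P$ from the bottom of $X^{m-1}$ to the top of $X^{m-1}$.

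For $1\le j\le(m-1)/2$, let $Q_j$ be the cycle formed by the rails of $X^{2j-1},X^{2j}$ and their bottom and top rungs. These cycles are disjoint and cover every rail except that of $X^m$.

For $1\le j\le(m-3)/2$, use Claim 2 to choose a square in the ladder of $X^{2j}X^{2j+1}$. One of its rail edges lies on $Q_j$ and the other on $Q_{j+1}$. Replace these two edges by the two rungs of the square. Different squares use different rails, so these replacements join all the $Q_j$ into one cycle.

This cycle still contains the entire rail of $X^{m-1}$. Replacing that rail by $P$ gives a Hamilton cycle of $G(\mathcal F)$. ∎

Joining cycles through squares is a standard device. It is used for graph associahedra in [11].

## 4. Quotientopes and hypergraphic polytopes

We now verify that the three families in Theorem 1 come from zigzag fans. The projection properties needed here go back to [2, 3]. We include short proofs.

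### 4.1 Lattice quotients

Let $D$ be an acyclic digraph on $[n]$. Its *acyclic reorientation poset* $AR(D)$ consists of the arc sets $F$ whose reversal leaves $D$ acyclic, ordered by inclusion. To $F$ corresponds the region
$$R(F)=\{x\in\mathbb R^n:x_i\le x_j\text{ for every arc }i\to j\text{ of the reoriented digraph}\}.$$
Thus $AR(D)$ is a poset of regions of a graphic arrangement.

The digraph $D$ is *peo-consistent* if its vertices can be numbered so that, in the subgraph induced by $[i]$, the vertex $i$ is a source or a sink and its neighbours are pairwise adjacent, for every $i$. We fix such a numbering. The acyclic tournament is peo-consistent, and its reorientation poset is the weak order on $S_n$. So item 1 of Theorem 1 is a special case of item 2.

We use two published facts.

- Skeletal digraphs are peo-consistent, and $AR(D)$ is a lattice whenever $D$ is peo-consistent [3, 6].
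- If the poset of regions of a central arrangement is a lattice, then for any lattice congruence the unions of the regions in each class are the maximal cones of a complete fan. Its adjacency graph is the cover graph of the quotient lattice [8, Section 5].

Let $\equiv$ be a congruence of $AR(D)$, with $D$ peo-consistent. Its fan is a braid coarsening. We show by induction on $n$ that it is a zigzag fan.

Let $N$ be the set of arcs at $n$, and let $M$ be the set of all other arcs. Since $n$ is a source or a sink, both $E$ and $E\cup N$ belong to $AR(D)$ for every $E\in AR(D-n)$. Therefore $AR(D-n)$ is the interval $[\varnothing,M]$ of $AR(D)$, and
$$F\wedge M=F\cap M,\qquad E\vee N=E\cup N$$
for $F\in AR(D)$ and $E\in AR(D-n)$. The restriction of $\equiv$ to this interval is a congruence $\equiv'$.

We claim that $F\mapsto F\cap M$ maps every class of $\equiv$ onto a class of $\equiv'$. It preserves equivalence, because it is the meet with $M$. Conversely, put $F'=F\cap M$ and let $E\equiv'F'$. Then
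$$K:=(F\vee E)\wedge(E\vee N)\ \equiv\ (F\vee F')\wedge(F'\vee N)=F.$$
Moreover $E\subseteq K\subseteq E\cup N$, so $K\cap M=E$. This proves the claim.

Finally, the neighbours of $n$ form a clique, so their coordinates are linearly ordered on every region of $D-n$. Hence $q(R(F))$ is the whole region of $D-n$ corresponding to $F\cap M$. The cells of the fan of $\equiv$ therefore project onto the cells of the fan of $\equiv'$, which is a zigzag fan by induction. This proves items 1 and 2. ∎

### 4.2 Hypergraphic polytopes

The *hypergraphic polytope* of a hypergraph on $[n]$ is the Minkowski sum of the simplices $\operatorname{conv}\{e_a:a\in A\}$ over all hyperedges $A$. Its normal fan is a braid coarsening whose adjacency graph is the graph of the polytope. Two points, each with distinct coordinates, lie in the same cell exactly when on every hyperedge they attain their largest coordinate at the same index.

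Following [3], the hypergraph is in *hyperfect elimination order* if the following holds. Whenever $A,B$ are hyperedges, possibly equal, with the same largest element $i$, and $a\in A\setminus\{i\}$ and $b\in B\setminus\{i\}$ are distinct, there is a hyperedge $E$ with
$$\{a,b\}\subseteq E\subseteq(A\cup B)\setminus\{i\}.$$
Chordal nestohedra arise from such hypergraphs [3].

Let $X\subseteq\mathbb R^{n-1}$ be a cell for the hypergraph formed by the hyperedges not containing $n$. Let $A,B$ be hyperedges that contain $n$ and differ from $\{n\}$.

All points of $X$ with distinct coordinates attain their maximum over $(A\cup B)\setminus\{n\}$ at the same index. Indeed, suppose two such points attained it at $a\ne b$. The condition above, applied to $(A,B)$, $(A,A)$ or $(B,B)$, gives a hyperedge $E\subseteq(A\cup B)\setminus\{n\}$ containing $a$ and $b$. The two points would disagree on $E$, which is impossible within $X$.

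Taking $A=B$ shows that the maximizing index $c_A$ of $A\setminus\{n\}$ is constant on $X$. Taking arbitrary $A,B$ shows that the coordinates $x_{c_A}$ have a fixed linear order on $X$. So the hyperplanes $x_n=x_{c_A}$ cut $X\times\mathbb R$ into cells of the normal fan, each of which projects onto $X$. By induction the normal fan is a zigzag fan. This completes the proof of Theorem 1. ∎

## 5. Tame patterns

We prove Theorem 2(a). Let $\tau$ be tame of length $k$.

For $k=3$, reversal reduces the problem to $\tau=231$. The members of $S_n(231)$ are the preorder words of binary search trees. A rotation replaces a substring $ijA$ by $jAi$, or conversely, where $i>j$ and all entries of $A$ are smaller than $j$. Stopping $i$ in between creates $231$, so this is a minimal jump. The result is therefore Lucas's theorem [9], or a case of Theorem 1.

From now on let $k\ge4$ and $L_n=S_n(\tau)$. Let $G_n$ be the graph of minimal jumps on $L_n$.

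### 5.1 Rails and padding

*Site $j$* of a permutation is the gap with $j$ entries on its left. A site of $\pi\in L_{n-1}$ is *active* if inserting $n$ there gives a member of $L_n$, called a *child* of $\pi$. The children, ordered by site, form a path in $G_n$, the rail of $\pi$. By tameness its bottom is at site $0$ and its top is at site $n-1$.

We use the following observation.

> **(R)** Let $\pi\pi'$ be an edge of $G_{n-1}$. If site $j$ is active in both permutations and is not strictly inside the substring changed by the jump, then the two children at site $j$ are adjacent in $G_n$.

Indeed, the children differ by the same jump. A shorter jump within $L_n$ would give a shorter jump within $L_{n-1}$ after deleting $n$. In particular, $G_n$ lies over $G_{n-1}$.

Reversal preserves minimal jumps, so we may assume
$$\tau=U\,k\,V\,(k-1)\,W,$$
where $U$ is nonempty and $V,W$ may be empty. Put
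$$\alpha=p(\tau)=UV(k-1)W,\qquad \beta=p(\alpha)=UVW.$$

To *pad* a permutation, repeatedly prepend a new smallest entry if $\tau(1)>1$, and repeatedly prepend a new largest entry if $\tau(1)=1$.

> **(P)** No occurrence of $\tau$, $\alpha$ or $\beta$ in a padded permutation uses a padding entry.

Otherwise the occurrence would begin with a padding entry. This entry would be the minimum of the occurrence if $\tau(1)>1$, and its maximum if $\tau(1)=1$. Both are impossible, because all three patterns begin with $\tau(1)$ and have length at least two.

We define permutations $\sigma_n$ of length $n-2$ as follows.

- For odd $n\ge k+1$, obtain $\sigma_n$ by padding the empty permutation.
- For even $n\ge k+2$, obtain $\sigma_n$ by padding $\alpha$.

By (P), $\sigma_n\in L_{n-2}$. In both cases $\sigma_n$ begins with a padding entry.

For odd $n$, the permutation $\sigma_n$ avoids $\alpha$, so all its $n-1$ sites are active. For even $n$, it has exactly one occurrence of $\alpha$. Its only inactive site is then the one directly after the copy of $U$, and this site has index at least two. In both cases,

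$$\sigma_n\text{ has an even number }h\ge4\text{ of active sites, including sites }0\text{ and }1.\tag{3}$$

### 5.2 A phase switch on three rails

**Lemma 8.** *Let $X,Y,Z\in L_{n-1}$ be the first three children of $\sigma_n$. Their rails in $G_n$ are spanned by a path from the bottom of $X$ to the bottom of $Z$.*

*Proof.* Let $a_0=0<a_1=1<a_2<\dots<a_{h-1}$ be the active sites of $\sigma_n$. For $i\in\{0,1,2\}$, consider the child with $n-1$ at site $a_i$.

In any child of this permutation, $n$ must lie in an active site of $\sigma_n$, as we see by deleting $n-1$. This leaves $h+1$ *candidates*, because at site $a_i$ the entry $n$ can precede or follow $n-1$. Number them $0,\dots,h$ from left to right. Denote the candidates for $X,Y,Z$ by $x_j,y_j,z_j$, respectively.

Deleting either $n$ or $n-1$ from a candidate leaves a sequence that avoids $\tau$. Hence an occurrence of $\tau$ in a candidate must use both entries, in the roles of $k$ and $k-1$. This has two consequences.

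- The entry $n$ is left of $n-1$, so $j\le i$.
- The other entries form an occurrence of $\beta$ in $\sigma_n$ that starts left of $n$. By (P) it does not start at the first entry of $\sigma_n$, so $j\ge2$.

Thus all candidates belong to $L_n$, except possibly $z_2$. By (R), $G_n$ contains the edges $x_jy_j$ for $j\ne1$ and $y_jz_j$ for $j\ne2$. Since $h$ is even, the required path is
$$x_0,x_1,x_2,y_2,\quad y_3,x_3,x_4,y_4,\quad\dots,\quad y_{h-1},x_{h-1},x_h,y_h,\quad z_h,z_{h-1},\dots,z_1,\quad y_1,y_0,z_0.$$
If $z_2\notin L_n$, we omit it. In that case $z_3z_1$ is an edge of the rail of $Z$. ∎

### 5.3 The induction

For $3\le n<k$, the graph $G_n$ is the permutahedron, which has the Steinhaus–Johnson–Trotter cycle. For $n\ge k$ we construct a Hamilton cycle $\Gamma_n$ of $G_n$ and a set $E_n\subseteq L_{n-1}$ such that $\Gamma_n$ contains the rail of every member of $L_{n-1}\setminus E_n$.

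**The start, $n=k$.** Let $\alpha'$ arise from $\alpha$ by swapping the entries in positions $|U|$ and $|U|+1$. Every Hamilton cycle of $G_{k-1}$ uses a swap in these positions, since otherwise the set of the first $|U|$ entries would never change. Relabelling the values gives a Hamilton cycle through the edge $\alpha\alpha'$.

Since $(k-1)!$ is even, Lemma 4(a) gives a Hamilton cycle $\Gamma_k$ through the edge joining $k\alpha$ and $k\alpha'$. Put $E_k=\varnothing$.

**The step, $n\ge k+1$.** If $|L_{n-1}|$ is even, apply Lemma 4(a) and put $E_n=\varnothing$. Suppose that $|L_{n-1}|$ is odd.

*Case 1: $n=k+1$ and $n$ is even.* The pattern $\alpha$ does not begin with its maximum. Hence $k\alpha$ has exactly one occurrence of $\alpha$, and $k\alpha'$ has none. So every site of both permutations is active, except site $|U|+1$ of $k\alpha$.

This is the site between the swapped entries. By (R), the two rails form a simple ladder with $k$ rungs. Its number of faces is $k-1$, which is even. Lemmas 5 and 4(b) give $\Gamma_n$, with $E_n=\{k\alpha,k\alpha'\}$.

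*Case 2: all other $n$.* Here $\sigma_n$ is defined. We check that $\sigma_n\notin E_{n-1}$. By construction, $E_{n-1}$ is empty, or consists of children of $\sigma_{n-1}$, or is the set from Case 1. The last possibility occurs only for odd $n$.

- Let $n$ be even. Then $\sigma_{n-1}$ avoids $\beta$, so its children avoid $\alpha$. But $\sigma_n$ contains $\alpha$.
- Let $n$ be odd. Then $\sigma_n$ avoids $\beta$, whereas every possible member of $E_{n-1}$ other than $k\alpha'$ contains $\beta$. It remains to exclude $\sigma_n=k\alpha'$. If $\tau(1)>1$, then $\sigma_n$ is increasing and does not begin with $k$. If $\tau(1)=1$, then $\sigma_n$ ends in $1$. But then $1$ is in one of the first two positions of $\alpha'$, which has length at least three.

Thus $\Gamma_{n-1}$ contains the rail of $\sigma_n$. In particular, the first three children $X,Y,Z$ of $\sigma_n$ are consecutive on $\Gamma_{n-1}$. Lemmas 8 and 4(b) give $\Gamma_n$, with $E_n=\{X,Y,Z\}$. This proves Theorem 2(a). ∎

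## 6. One-sided languages and non-tame patterns

**Proof of Theorem 3.** The *depth* of a site is the number of entries on its right. The depth of a jump is the number of entries to the right of the substring that it changes.

Call $u\in\{0,1,2\}$ *admissible* for a jump if the site of depth $u$ is not strictly inside that substring. Every $u$ not exceeding the depth of the jump is admissible. Also, $2$ is admissible for the swap of the last two entries.

We prove by induction the stronger statement that $L_n$ has a cyclic Gray code by jumps whose steps are coloured by admissible numbers, with consecutive steps receiving different colours. For $n=2$, take the closed walk $12,21,12$ with colours $0$ and $2$.

Suppose we have such a code for $L_{n-1}$. A step $\pi\pi'$ of colour $u$ lifts to a jump between the children of $\pi$ and $\pi'$ at depth $u$. Call this jump a *link*. Give it the colour $1$, $0$ or $2$ according as $u=0$, $1$ or $2$. These colours are admissible:

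- For $u=0$, the link has depth at least one.
- Colour $0$ is always admissible.
- For $u=2$, the changed substring either consists of the last two entries or avoids both. This remains true after inserting $n$.

Now fix $\pi\in L_{n-1}$, and let $u\ne v$ be the colours of its two steps. We must list the children of $\pi$ from depth $u$ to depth $v$. Identify the children with their depths. Any two children $i,j$ differ by a jump of $n$ of depth $\min(i,j)$.

The children $0,1,2$ exist. Let $T$ be a list of all other children, possibly empty. Use the following order or its reverse.

| $\{u,v\}$ | Order of the children | Prescribed colours | Colours of the links at the left and right end |
|---|---|---|---|
| $\{0,1\}$ | $0,T,2,1$ | first step $0$, last step $1$ | $1$ and $0$ |
| $\{0,2\}$ | $0,1,T,2$ | first step $2$, second step $1$ | $1$ and $2$ |
| $\{1,2\}$ | $1,0,T,2$ | first step $2$, second step $0$ | $0$ and $2$ |

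These lists and the links form a cyclic Gray code for $L_n$. The prescribed colours are admissible, and no two consecutive coloured steps have the same colour, even when $T$ is empty.

Every uncoloured step has depth at least two, so all three colours are admissible for it. Each step has only two neighbouring steps, so we can finish the colouring greedily. ∎

Theorem 3 applies to the permutations avoiding any set of classical patterns in which every pattern has at least three entries to the right of its maximum. Indeed, a new maximum with at most two entries on its right cannot create such a pattern.

**Proof of Theorem 2(b).** Tame patterns are covered by part (a). If $\tau$ is not tame, we may assume by reversal that it begins with its maximum. If its length is at least four, then $S_n(\tau)$ is one-sided and Theorem 3 applies.

Up to reversal, the remaining patterns are $321$ and $312$. The only permutation in $S_3(321)$ one jump from $231$ is $213$. The only permutation in $S_3(312)$ one jump from $132$ is $123$. So neither set has a cyclic Gray code by jumps. ∎

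## 7. Limits

**Proposition 9.** *For every $n\ge4$ there is a zigzag language $L_n$ with no cyclic Gray code by jumps, minimal or not.*

*Proof.* Let $L_{n-1}=S_{n-1}\setminus\{\tau\}$, where $\tau$ is tame of length $n-1$. This is a zigzag language of odd size. Give each $\pi\in L_{n-1}$ exactly three children, at the sites
$$0,\qquad 1+\bigl(\operatorname{inv}(\pi)\bmod(n-2)\bigr),\qquad n-1,$$
where $\operatorname{inv}$ counts inversions. The resulting set $L_n$ is a zigzag language.

Consider a middle child. A jump of an entry smaller than $n$ cannot cross $n$. It therefore keeps $n$ in place and crosses between $1$ and $n-3$ entries. So it changes the inversion number of the parent modulo $n-2$, and its result is not in $L_n$.

Hence each middle child is adjacent only to its two siblings, and a Hamilton cycle must traverse every rail from one end to the other. Jumps between different rails keep $n$ in place, so the directions of traversal alternate. This is impossible with an odd number of rails. ∎

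Finally, minimality cannot be required in Theorems 2(b) and 3. Take $\tau=k\cdots21$ and $n=k\ge4$. An intermediate permutation of a jump has fewer inversions than one of the two endpoints, so it is never $\tau$. All minimal jumps in $S_k(\tau)$ are therefore adjacent transpositions. Their graph is bipartite and has the odd order $k!-1$, so it has no Hamilton cycle.
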